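\documentclass[prd,aps,tightenlines]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}

\title{Sum rules and $CP$ asymmetries for $B\rightarrow \chi_{cJ}K(\pi)$ and $B\rightarrow h_cK(\pi)$ decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $B\to\chi_{c1}K(\pi)$ together with the factorization-forbidden decays to $\chi_{c0}$, $\chi_{c2}$ and $h_c$, without modelling their soft color-octet amplitudes. At leading order in the heavy-quark and velocity expansions, the $V-A$ interaction fixes the spin of the charm quark in these amplitudes. They therefore drop out of two linear combinations of the four channels. We give both combinations in closed form at order $\alpha_s$ and show that their infrared and endpoint divergences cancel. The result is a relation among the four rates, with which the data are compatible. The leading octet matrix element can also be eliminated from the penguin-to-tree ratio. For $\chi_{c0,2}$ and $h_c$ this ratio is a short-distance number, and for $\chi_{c1}$ it lies on a small circle with a calculable center. Allowing $30\%$ for the suppressed octet matrix element, we find that the shift of $2\beta$ in $B^0\to\chi_{c1}K_S$ lies between $-0.34^\circ$ and $0.07^\circ$. For $B^0\to\chi_{c1}\pi^0$ we obtain $S+\sin2\beta=-0.03\pm0.04$, which disagrees with the perturbative QCD value $+0.08$.
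\end{abstract}

\maketitle

\section{Introduction}

The $B^0$ mixing phase is measured in decays to a charmonium and a kaon, with a precision that has reached one degree \cite{DFM} and continues to improve \cite{BelleII}. The interpretation of these measurements depends on a penguin amplitude, which is doubly Cabibbo suppressed in $b\to sc\bar c$ transitions and has no such suppression in $b\to dc\bar c$. It is hard to calculate because the weak interaction produces the charm pair mostly in a color-octet state.

The $P$-wave charmonia show this difficulty clearly. Naive factorization allows only the $\chi_{c1}$, yet all four states are seen \cite{PDG}:
\begin{eqnarray}\label{eq:data}
\mathcal{B}(B^+\to\chi_{c0}K^+)&=&(151^{+15}_{-13})\times10^{-6},\qquad
\mathcal{B}(B^+\to\chi_{c1}K^+)=(474\pm22)\times10^{-6},\nonumber\\
\mathcal{B}(B^+\to\chi_{c2}K^+)&=&(11\pm4)\times10^{-6},\qquad\quad
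\mathcal{B}(B^+\to h_cK^+)=(37\pm12)\times10^{-6}.
\end{eqnarray}

These decays have been treated with light-cone sum rules \cite{Melic}, with a hybrid perturbative QCD (PQCD) method \cite{ChenLi}, and with QCD factorization \cite{Song,PhamZhu,MGC}. In the last approach the vertex graphs have infrared divergences and the spectator graphs have endpoint divergences. Beneke and Vernazza \cite{BV} showed that both are absorbed by color-octet matrix elements, which they computed for $m_cv^2\gg\Lambda$. Here $v$ is the charm-quark velocity and $\Lambda$ the hadronic scale. For real charmonium $m_cv^2\sim\Lambda$, and these matrix elements are unknown. Rui, Zhao and Zhang \cite{RZZ} obtained the branching ratios and $CP$ asymmetries of $B\to\chi_{c1}K(\pi)$ in the PQCD approach. Their results depend on model wave functions and do not contain the quark-loop or chromomagnetic penguins. They set the other three states aside because of the divergences.

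There are two main ways to control the penguin amplitude without a model. Flavor $SU(3)$ fits \cite{DFM} need precise asymmetries in control channels, which are lacking for the $P$ waves. Frings, Nierste and Wiebusch \cite{FNW} instead derived an operator product expansion (OPE) for the up-quark loop. They varied two octet matrix elements over the ranges suggested by $1/N_c$ counting and found $|\Delta\phi|\le0.68^\circ$ for the phase shift in $B^0\to J/\psi K_S$.

In this paper we use symmetries to eliminate the leading octet matrix elements. First, we derive two amplitude sum rules, Eq.~(\ref{eq:sumrules}), and a relation among the rates, Eq.~(\ref{eq:rate}). Unlike the calculation of Ref.~\cite{BV}, they do not require $m_cv^2\gg\Lambda$. Second, we show that only one of the two octet matrix elements of Ref.~\cite{FNW} survives for a $P$-wave state. This reduces the allowed range of the penguin-to-tree ratio by a factor of about three. To our knowledge both results are new.

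Several ingredients are taken from earlier work. The effective theory and the one-loop coefficients are those of Ref.~\cite{BV}. The idea of constraining the penguin amplitude with the measured rate is from Ref.~\cite{FNW}. Kivel \cite{Kivel} has used heavy-quark spin symmetry to relate octet contributions, and so to cancel endpoint singularities, in decays of $\chi_{cJ}$ to light mesons. The one-gluon form of our second selection rule is visible in the amplitudes of Refs.~\cite{MGC,RZZ}.

Section~\ref{sec:framework} contains the derivations. Section~\ref{sec:results} gives the numerical consequences and compares them with data and earlier predictions. Section~\ref{sec:sum} summarizes the results and their limitations.

\section{Theoretical details}\label{sec:framework}

We use the standard effective Hamiltonian \cite{BBL} in the NDR scheme, with $C_2\simeq1$, and define
\begin{equation}
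a_2=C_1+\tfrac13C_2,\qquad a_i=C_i+\tfrac13C_{i+1}\quad(i=3,5,7,9),\qquad
k=\frac{\alpha_sC_F}{4\pi N_c}.
\end{equation}
The charmonium is denoted by $H$, and the labels $0,1,2,h$ stand for $\chi_{c0},\chi_{c1},\chi_{c2},h_c$. We write $K$ for the light meson; the arguments apply equally to a pion. With $\lambda_p=V_{pb}V_{pq}^*$ and $q=s,d$,
\begin{equation}
\mathcal{A}(\bar B\to H\bar K)=\frac{G_F}{\sqrt2}\left(\lambda_cT_H+\lambda_uP_H\right).
\end{equation}
The four-quark operators containing a charm pair are combinations of
\begin{equation}
Q_0^{L,R}=(\bar qb)_{V-A}(\bar cc)_{V\mp A},\qquad
Q_8^{L,R}=(\bar qT^ab)_{V-A}(\bar cT^ac)_{V\mp A}.
\end{equation}
Without penguin terms, $T_H=\langle a_2Q_0^L+2C_2Q_8^L\rangle$. We normalize all amplitudes to the factorized matrix element of $Q_0^L$ for the $\chi_{c1}$,
\begin{equation}
N=2f_{\chi_{c1}}M_B\,|\mathbf p|\,f_+(M_H^2),
\end{equation}
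where $\mathbf p$ is the kaon momentum in the $B$ rest frame and $f_+$ is the $B\to K$ form factor.

We work in the limit
\begin{equation}
m_b,\ m_c,\ E_K\ \gg\ m_cv\ \gg\ m_cv^2\ \gtrsim\ \Lambda,
\qquad z=\frac{M_H^2}{M_B^2}\ \ \text{fixed}.
\end{equation}
Below the heavy-quark masses, the $b$ quark is static, the light quark is a collinear field $\xi$, and the charm pair is created by nonrelativistic Pauli fields $\psi^\dagger$ and $\chi$ \cite{BV}. We use the following standard properties of the nonrelativistic theory \cite{NRQCD}.
\begin{itemize}
\item The leading Lagrangian conserves the $c$ and $\bar c$ spins separately. A spin-dependent interaction costs $v^2$.
\item Each relative derivative in the production operator costs $v$.
\item The leading coupling of a soft gluon is to the total color charge and cannot turn an octet into a singlet. A chromoelectric dipole (E1) transition can do so. It costs $v$ and changes the orbital angular momentum by one unit.
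\end{itemize}
No expansion is made in the coupling of the soft gluons.

A color-singlet $P$-wave state is thus reached at order $v$ in exactly two ways. The first is a singlet $P$-wave operator. Its matrix element factorizes, because soft gluons can attach to the singlet pair only through two or more E1 transitions. The second is an octet $S$-wave operator followed by one E1 transition. We call this nonperturbative contribution $T_H^{\rm soft}$. Every other route is smaller by at least $v^2$. In particular, an octet $P$-wave operator needs two E1 transitions or a spin-dependent interaction.

To find the spin structure of $T_H^{\rm soft}$, go to the charmonium rest frame and take the 3-axis along the kaon momentum. The charmonium has $J_3=0$. In the basis $|L_3;s_c\,s_{\bar c}\rangle$ there are four such states,
\begin{equation}
|-1;\uparrow\uparrow\rangle,\qquad |0;\uparrow\downarrow\rangle,\qquad
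|0;\downarrow\uparrow\rangle,\qquad |+1;\downarrow\downarrow\rangle .
\end{equation}
Let their production amplitudes be $U$, $E$, $F$ and $D$, respectively. With a convenient choice of phases for the physical states, the Clebsch--Gordan coefficients give
\begin{eqnarray}\label{eq:CG}
T_0&=&\frac{U+D}{\sqrt3}-\frac{E+F}{\sqrt6},\qquad\quad T_1=\frac{U-D}{\sqrt2},\nonumber\\
T_2&=&-\frac{U+D}{\sqrt6}-\frac{E+F}{\sqrt3},\qquad T_h=\frac{E-F}{\sqrt2}.
\end{eqnarray}
The two amplitudes with the charm spin down are therefore
\begin{eqnarray}\label{eq:Sigma}
\Sigma_1&\equiv&T_1-\sqrt{\tfrac23}\,T_0+\sqrt{\tfrac13}\,T_2=-\sqrt2\,D,\nonumber\\
\Sigma_2&\equiv&T_h+\sqrt{\tfrac13}\,T_0+\sqrt{\tfrac23}\,T_2=-\sqrt2\,F.
\end{eqnarray}

The $S$-wave part of $\bar c\gamma^\mu(1-\gamma_5)T^ac$ is $-\psi^\dagger\bar\sigma^\mu T^a\chi$, with $\bar\sigma^\mu=(1,-\boldsymbol\sigma)$. Using $(\bar\sigma^\mu)_{\alpha\beta}(\bar\sigma_\mu)_{\gamma\delta}=2\epsilon_{\alpha\gamma}\epsilon_{\beta\delta}$, we find at tree level
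\begin{equation}\label{eq:fierz}
Q_8^L\ \to\ -4\,\epsilon_{\alpha\gamma}\epsilon_{\beta\delta}\,
(\xi^\dagger_{L\alpha}T^ab_{L\beta})(\psi^\dagger_\gamma T^a\chi_\delta),
\end{equation}
where the spin-independent Wilson lines are not shown. A left-handed collinear quark moving along the 3-axis has only the component $\alpha=\,\downarrow$. The tensor $\epsilon_{\alpha\gamma}$ then requires $\gamma=\,\uparrow$, so the charm quark is created with spin up. Its spin is conserved by the binding potential, by the E1 transition, and by any number of soft exchanges with the $B\to K$ system. Hence
\begin{equation}\label{eq:zero}
D^{\rm soft}=F^{\rm soft}=0,\qquad\text{that is,}\qquad
\Sigma_1^{\rm soft}=\Sigma_2^{\rm soft}=0 .
\end{equation}

Octet operators with other spin structures arise from hard loops, or contain an additional transverse hard-collinear gluon. In both cases their contribution carries a perturbative factor $\alpha_s$ relative to $T^{\rm soft}$. Up to such terms, $\Sigma_1$ and $\Sigma_2$ are given by the singlet operators alone.

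The singlet contributions were computed at order $\alpha_s$ in Ref.~\cite{BV}. In our normalization, Eqs.~(13)--(16), (22)--(26) and (34) of that paper read
\begin{eqnarray}\label{eq:hard}
T_0^{\rm hard}/N&=&\frac{1}{\sqrt6}\left[kC_2\,zf_0-h\,(I_1-2I_2)\right],\nonumber\\
T_1^{\rm hard}/N&=&a_2+kC_2f_1+h\,(I_1+I_2),\nonumber\\
T_2^{\rm hard}/N&=&\frac{1}{\sqrt3}\left[kC_2\,\frac{f_2}{z}-h\,(I_1+I_2)\right],\nonumber\\
T_h^{\rm hard}/N&=&\frac{1}{\sqrt2}\left[-kC_2f_h+h\,I_1\right].
\end{eqnarray}
The correction to the axial charm current has been absorbed into $f_{\chi_{c1}}$. The spectator terms contain
\begin{equation}
h=\frac{2\pi\alpha_sC_FC_2}{N_c^2}\,\frac{f_Bf_K}{m_b\lambda_B(1-z)f_+},\qquad
I_1=\int_0^1dy\,\frac{\phi_K(y)}{1-y},\qquad
I_2=\frac{z}{1-z}\int_0^1dy\,\frac{\phi_K(y)}{(1-y)^2}.
\end{equation}
Here $\phi_K$ is the twist-2 kaon distribution amplitude and $1/\lambda_B$ is the inverse moment of that of the $B$ meson. The integral $I_2$ diverges at the endpoint. With $\bar z=1-z$, $d=2-z$ and $L=\ln\bar z-i\pi$, the vertex functions are
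\begin{eqnarray}\label{eq:f}
zf_0&=&zf_I-\frac{4(2-7z+2z^2)}{d^2}-\frac{8(4-z-3z^2+z^3)}{d^3}L\nonumber\\
&&-\frac{4(6+22z-27z^2+7z^3)}{\bar zd^2}\ln2+\frac{2z(20-73z+58z^2-13z^3)}{\bar z^2d^2}\ln z,\nonumber\\
f_1&=&-6\ln\frac{\mu^2}{m_b^2}-18+\frac{2z}{d}+\frac{4\bar z(3-2z)}{d^2}L-\frac{8z}{d}\ln2-\frac{4z^2}{\bar zd}\ln z,\nonumber\\
\frac{f_2}{z}&=&zf_I-\frac{4(2-z-z^2)}{d^2}-\frac{4(8-8z+3z^2-z^3)}{d^3}L\nonumber\\
&&-\frac{8(3+8z-9z^2+2z^3)}{\bar zd^2}\ln2-\frac{2z(16-5z-4z^2+z^3)}{\bar z^2d^2}\ln z,\nonumber\\
f_h&=&zf_I-\frac{4(2-3z+2z^2)}{d^2}-\frac{4(8-8z+z^2+z^3)}{d^3}L\nonumber\\
&&-\frac{4(6+16z-19z^2+5z^3)}{\bar zd^2}\ln2-\frac{2z(8+13z-18z^2+5z^3)}{\bar z^2d^2}\ln z .
\end{eqnarray}
The common function $f_I$ contains the infrared pole. Its explicit form will not be needed.

These expressions provide an independent check of Eq.~(\ref{eq:zero}). Their divergences must cancel against those of $T^{\rm soft}$, so they can occur only in $U$ and $E$. In the order $(T_0,T_1,T_2,T_h)$, the coefficients of the two divergent quantities are proportional to
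\begin{equation}\label{eq:div}
f_I:\ \left(-\tfrac1{\sqrt6},\,0,\,-\tfrac1{\sqrt3},\,\tfrac1{\sqrt2}\right),\qquad
I_2:\ \left(\tfrac1{\sqrt3},\,\tfrac1{\sqrt2},\,-\tfrac1{\sqrt6},\,0\right).
\end{equation}
These are exactly the coefficients of $E$ and of $U$ in Eq.~(\ref{eq:CG}). The agreement of the moduli does not depend on conventions. The agreement of the signs shows that the relative phases of the four states are the same in Eqs.~(\ref{eq:CG}) and (\ref{eq:hard}).

We now insert Eq.~(\ref{eq:hard}) into Eq.~(\ref{eq:Sigma}). Both $f_I$ and $I_2$ drop out. The coefficient of $hI_1$ is $1+\frac13-\frac13=1$ in $\Sigma_1$, and $(1-\frac13-\frac23)/\sqrt2=0$ in $\Sigma_2$. We obtain the sum rules
\begin{eqnarray}\label{eq:sumrules}
T_1-\sqrt{\tfrac23}\,T_0+\sqrt{\tfrac13}\,T_2&=&N\left[a_2+kC_2\,g_1(z)+hI_1\right],\nonumber\\
T_h+\sqrt{\tfrac13}\,T_0+\sqrt{\tfrac23}\,T_2&=&N\,\frac{kC_2}{\sqrt2}\,g_2(z),
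\end{eqnarray}
where $g_1=f_1-zf_0/3+f_2/(3z)$ and $g_2=-f_h+zf_0/3+2f_2/(3z)$. Collecting the coefficients of $1$, $L$, $\ln2$ and $\ln z$ in Eq.~(\ref{eq:f}) gives
\begin{eqnarray}\label{eq:g}
g_1(z)&=&-6\ln\frac{\mu^2}{m_b^2}-18-\frac{2z(1+2\ln2)}{2-z}
+\frac{4(1-z)(3-z)}{(2-z)^2}L-\frac{4z(3-z)}{(1-z)(2-z)}\ln z,\nonumber\\
g_2(z)&=&\frac{8z}{(2-z)^2}\left(z+\ln\frac z2\right)-\frac{4z(1-z)(2+z)}{(2-z)^3}L .
\end{eqnarray}

The corrections to Eq.~(\ref{eq:sumrules}) are of order $\alpha_sT^{\rm soft}$, $\alpha_s^2N$, $v^2N$ and $N\Lambda/m_b$. For $m_cv^2\gg\Lambda$ one has $T^{\rm soft}=O(\alpha_s)$, and the sum rules are complete at next-to-leading order. For $m_cv^2\sim\Lambda$ the first correction is formally of the same order as the $\alpha_s$ terms displayed. The gain is then that the unknown amplitude enters only with a factor $\alpha_s$, whereas it enters each $T_H$ at leading order.

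By Eq.~(\ref{eq:Sigma}), the pair $(T_1-\Sigma_1,\,T_h-\Sigma_2)$ is an orthogonal transform of $(T_0,T_2)$. The unknown relative phase of $T_0$ and $T_2$ therefore cancels in the sum of squares:
\begin{equation}\label{eq:rate}
|T_1-\Sigma_1|^2+|T_h-\Sigma_2|^2=|T_0|^2+|T_2|^2 .
\end{equation}
Since $\Sigma_2$ turns out to be small, the three forbidden decays measure the size of the incalculable part of the $\chi_{c1}$ amplitude.

We next include the penguin terms. According to the OPE of Ref.~\cite{FNW}, which builds on Ref.~\cite{BSS}, the matrix elements of the up-quark operators reduce to those of $Q^{L,R}_{0,8}$, up to corrections of order $\Lambda/M_H$. As in that work, we assume quark--hadron duality at $q^2=M_H^2$. At one loop only the vector octet operator $(Q_8^L+Q_8^R)/2$ is generated. Its coefficient in the $\lambda_p$ amplitude is the usual penguin kernel \cite{BBNS} at gluon virtuality $M_H^2$:
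\begin{eqnarray}\label{eq:Delta}
\Delta_p&=&\frac{\alpha_s}{2\pi}\Big[C_2\left(\tfrac23-G_p\right)+C_3\left(\tfrac43-G_q-G_b\right)
-(C_4+C_6)\sum_{f=u,d,s,c,b}G_f-\frac{2C_{8g}}{z}\Big],\nonumber\\
G_f&=&-4\int_0^1dx\,x(1-x)\ln\frac{m_f^2-x(1-x)M_H^2-i0}{\mu^2}.
\end{eqnarray}
From here on, matrix elements are understood without these penguin contractions. The factor $1/z$ in the chromomagnetic term applies to a transversely polarized pair, that is, to $U$. This is the only soft amplitude for the $\chi_{c1}$. For $E$ the factor is $1$; the small effect on $\chi_{c0,2}$ is estimated in Sec.~\ref{sec:results}.

The penguin amplitude involves a second unknown, $\langle Q_8^R\rangle$. We now show that for the $\chi_{cJ}$ it is fixed by $\langle Q_8^L\rangle$. The difference $Q_8^R-Q_8^L$ contains the axial octet current of the charm quark. The $S$-wave part of this current is the spin singlet $\psi^\dagger T^a\chi$, which cannot evolve into a spin triplet. Hence there is no soft contribution at order $v$.

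In the hard contribution at order $\alpha_s$, color requires the gluon to attach to the charm line. That line then gives the factor
\begin{equation}
\sum_a\langle H|\,{\rm T}\{j^{a\mu}_A(0)\,j_V^{a\nu}(x)\}|0\rangle ,
\end{equation}
where $j^a_{V,A}$ are the vector and axial octet currents. Write $(T^a)^T=\eta_aT^a$ with $\eta_a=\pm1$. Charge conjugation sends $j_V^a\to-\eta_aj_V^a$ and $j_A^a\to\eta_aj_A^a$. The product is $C$ odd, so it cannot create a $\chi_{cJ}$. This argument covers both vertex and spectator graphs.

The only remainder at this order is a finite scheme term in the ultraviolet-divergent vertex graphs for the $\chi_{c1}$. In the NDR scheme, the constant $-18$ in $f_1$ becomes $-6$ for the right-handed operator \cite{BBNS,RZZ}. Since $\langle Q_8^L\rangle$ contains $\frac12kf_1N$, this term is $6kN$. Put $N_H=N$ for the $\chi_{c1}$ and $N_H=0$ otherwise, so that $\langle Q_0^L\rangle=-\langle Q_0^R\rangle=N_H$ at our accuracy. We have shown that
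\begin{equation}\label{eq:Y}
\langle Q_8^L\rangle\equiv X,\qquad \langle Q_8^R\rangle=X+6kN_H+Y,\qquad
Y=O(\alpha_sX,\ \alpha_s^2N,\ v^2N).
\end{equation}

Dropping a term of order $\alpha_s^2N_H$, the $\chi_{cJ}$ amplitudes become
\begin{equation}\label{eq:TP}
T_H=t_0N_H+t_8X+t_RY,\qquad P_H=p_0N_H+p_8X+p_RY,
\end{equation}
with
\begin{align}\label{eq:coef}
p_0&=a_3+a_9-a_5-a_7+12k(C_6+C_8), & t_0&=a_2+p_0,\nonumber\\
p_8&=2(C_4+C_6+C_8+C_{10})+\Delta_u, & t_8&=2(C_2+C_4+C_6+C_8+C_{10})+\Delta_c,\nonumber\\
p_R&=2(C_6+C_8)+\tfrac12\Delta_u, & t_R&=2(C_6+C_8)+\tfrac12\Delta_c .
\end{align}
Eliminating $X$ from Eq.~(\ref{eq:TP}) gives the penguin-to-tree ratio
\begin{equation}\label{eq:r}
r_H\equiv\frac{P_H}{T_H}=r_*+\kappa\frac{N_H}{T_H}+\kappa'\frac{Y}{T_H},\qquad
r_*=\frac{p_8}{t_8},\quad \kappa=p_0-r_*t_0,\quad \kappa'=p_R-r_*t_R .
\end{equation}

For the $h_c$, which is a spin singlet and $C$ odd, the same two arguments remove the vector octet current instead. Then $\langle Q_8^R\rangle=-X$ and $r_{h_c}=(p_8-2p_R)/(t_8-2t_R)$, in which the loops $\Delta_p$ cancel. At leading order we therefore have
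\begin{equation}\label{eq:circle}
r_{\chi_{c0}}=r_{\chi_{c2}}=r_*,\qquad
|r_{\chi_{c1}}-r_*|=|\kappa|\left|\frac{N}{T_1}\right|,\qquad
r_{h_c}=\frac{C_4+C_{10}-C_6-C_8}{C_2+C_4+C_{10}-C_6-C_8}.
\end{equation}
No distribution amplitude and no octet matrix element appears here, and $|T_1|$ is known from the rate.

To include the correction $Y$, suppose that $|Y|\le2\delta|X|$, where $\delta$ measures the suppressed octet matrix element relative to the leading one. Equation~(\ref{eq:TP}) implies $(|t_8|-2\delta|t_R|)|X|\le|T_H|+|t_0N_H|$. With $n=|N_H/T_H|$, it follows for arbitrary strong phases that
\begin{equation}\label{eq:disc}
|r_H-r_*|\le R_1+R_2,\qquad R_1=|\kappa|\,n,\qquad
R_2=\frac{2\delta|\kappa'|\,(1+|t_0|n)}{|t_8|-2\delta|t_R|}.
\end{equation}
The same bound holds for the $h_c$ with $n=0$, after replacing $p_8\to p_8-2p_R$ and $t_8\to t_8-2t_R$.

\section{Numerical results and discussions}\label{sec:results}

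All numbers below follow by direct substitution of these inputs into the formulas of Sec.~\ref{sec:framework}:
\begin{itemize}
\item Masses (in GeV): $M_B=5.279$, $M_H=3.511$, $m_b=4.2$, $m_c=1.3$, so that $z=0.442$. The light quarks are massless in the loops.
\item Lifetime and CKM parameters \cite{PDG}: $\tau_{B^+}=1.638$~ps, $|V_{cb}V_{cs}|=0.0407$, $\lambda=0.2250$, $\bar\rho=0.159$, $\bar\eta=0.352$. These give $\sin2\beta=0.713$.
\item Decay constants (in GeV): $f_B=0.19$, $f_K=0.156$, $f_\pi=0.130$, and $f_{\chi_{c1}}=0.335$ with a $10\%$ error as in Refs.~\cite{ChenLi,RZZ}.
\item Form factors at $q^2=M_H^2$, representative of lattice results \cite{lattice}: $f_+^{BK}=0.76\pm0.03$ and $f_+^{B\pi}\simeq0.56$.
\item Spectator term, needed only for $\Sigma_1$: $\lambda_B=0.35\pm0.15$~GeV and $I_1=3.5$, with $\alpha_sC_2$ taken at $m_b/2$.
\item Wilson coefficients \cite{BBNS}: see Table~\ref{tab:coef}. Central values refer to $\mu=m_b$.
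\end{itemize}

\begin{table}
\caption{Wilson coefficients ($\alpha=1/129$) and the quantities defined in Eqs.~(\ref{eq:Delta}), (\ref{eq:coef}), (\ref{eq:r}) and (\ref{eq:disc}). The radii are for $n=5$ and $\delta=0.3$.}
\label{tab:coef}
\begin{tabular}{lccc}
\hline\hline
 & $\mu=m_b/2$ & $\mu=m_b$ & $\mu=2m_b$\\ \hline
$\alpha_s$ & $0.286$ & $0.224$ & $0.186$\\
$C_1,\ C_2$ & $-0.295,\ 1.137$ & $-0.190,\ 1.081$ & $-0.113,\ 1.045$\\
$C_3,\ C_4$ & $0.021,\ -0.051$ & $0.014,\ -0.036$ & $0.009,\ -0.025$\\
$C_5,\ C_6$ & $0.010,\ -0.065$ & $0.009,\ -0.042$ & $0.007,\ -0.027$\\
$C_7/\alpha,\ C_8/\alpha$ & $-0.024,\ 0.096$ & $-0.011,\ 0.060$ & $0.011,\ 0.039$\\
$C_9/\alpha,\ C_{10}/\alpha$ & $-1.325,\ 0.331$ & $-1.254,\ 0.223$ & $-1.195,\ 0.144$\\
$C_{8g}$ & $-0.169$ & $-0.151$ & $-0.136$\\ \hline
$\Delta_u$ & $0.058-0.068i$ & $0.015-0.059i$ & $-0.015-0.053i$\\
$p_0,\ t_0$ & $-0.0016,\ 0.082$ & $-0.0062,\ 0.164$ & $-0.0085,\ 0.227$\\
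$p_8$ & $-0.168-0.068i$ & $-0.136-0.059i$ & $-0.117-0.053i$\\
$t_8$ & $2.067-0.052i$ & $1.996-0.048i$ & $1.950-0.044i$\\
$r_*$ & $-0.080-0.035i$ & $-0.068-0.031i$ & $-0.059-0.028i$\\
$\kappa$ & $\ 0.0050+0.0029i\ $ & $\ 0.0049+0.0051i\ $ & $\ 0.0049+0.0065i\ $\\
$|\kappa'|,\ |t_R|$ & $0.116,\ 0.122$ & $0.088,\ 0.093$ & $0.071,\ 0.076$\\
$R_1,\ R_2$ & $0.029,\ 0.049$ & $0.036,\ 0.049$ & $0.041,\ 0.048$\\
\hline\hline
\end{tabular}
\end{table}

We begin with the branching ratios. Here we neglect the penguin terms and the differences in phase space among the four states, each of which changes an amplitude by less than $10\%$. In units where $|T_H|^2=10^6\,\mathcal B(B^+\to HK^+)$, the inputs and Eq.~(\ref{eq:data}) give
\begin{equation}
N=90\pm10,\qquad |T_0|=12.3,\qquad |T_1|=21.8,\qquad |T_2|=3.3,\qquad |T_h|=6.1 .
\end{equation}
At $\mu=m_b$ we have $g_1=-16.5-7.4i$, $g_2=-1.2+2.0i$ and $hI_1=0.050$. The right-hand sides of the sum rules are then
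\begin{equation}\label{eq:Snum}
\frac{\Sigma_1}{N}=0.080-0.063i,\quad |\Sigma_1|=9.2^{+2.8+2.2+1.0}_{-1.0-0.7-1.0};\qquad
\frac{\Sigma_2}{N}=-0.007+0.012i,\quad |\Sigma_2|=1.3 .
\end{equation}
The errors come from $\lambda_B$, $\mu$ and $N$, in that order. They do not include relativistic or power corrections, such as finite twist-3 terms. These may be sizable, because $a_2$ and the vertex term largely cancel in $\Sigma_1$.

The second sum rule and the triangle inequality predict the $h_c$ rate from the $\chi_{c0}$ and $\chi_{c2}$ rates. For central inputs, $|T_h|$ lies within $7.1\pm(2.7+1.3)$, so that
\begin{equation}
1\times10^{-5}\lesssim\mathcal B(B^+\to h_cK^+)\lesssim12\times10^{-5}.
\end{equation}
The measured value $(3.7\pm1.2)\times10^{-5}$ is inside this range.

In Eq.~(\ref{eq:rate}), $|T_h-\Sigma_2|$ lies between $4.8$ and $7.4$, depending on an unknown phase. Therefore
\begin{equation}
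10.4\le|T_1-\Sigma_1|\le11.8,
\end{equation}
with an experimental error of about $0.9$. The incalculable part is thus about half as large as the whole $\chi_{c1}K$ amplitude. Adding $|\Sigma_1|$ gives
\begin{equation}\label{eq:upper}
\mathcal B(B^+\to\chi_{c1}K^+)\le(4.4^{+1.7}_{-0.7})\times10^{-4}.
\end{equation}
The measured rate saturates this limit within errors, which points to constructive interference between the two parts. A smaller $f_{\chi_{c1}}$ would lower the limit and require larger corrections to $\Sigma_1$. The PQCD result $(4.4^{+1.9}_{-1.6})\times10^{-4}$ \cite{RZZ} also lies at the limit.

For the pion modes Eq.~(\ref{eq:rate}) can be used in the other direction. In the same units $N=16$ and $|\Sigma_1|=1.7$, while $\mathcal B(B^+\to\chi_{c1}\pi^+)=(2.2\pm0.5)\times10^{-5}$ \cite{PDG} gives $|T_1|=4.7$. Without using flavor symmetry, we find
\begin{equation}
\mathcal B(B^+\to\chi_{c0}\pi^+)+\mathcal B(B^+\to\chi_{c2}\pi^+)\gtrsim(9\pm3)\times10^{-6},
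\end{equation}
where only the experimental error is shown.

We turn to the $CP$ asymmetries, which do not depend on the values in Eq.~(\ref{eq:Snum}). The kaon and pion rates give $n=4.1$ and $n=3.5$. We take $n\le5$, which covers the error of $N$ and a $15\%$ nonfactorizable correction to the singlet matrix element. We assume the same range for the unobserved decay $B_s\to\chi_{c1}\bar K^0$. We also set $\delta=v^2=0.3$. This value is a power-counting estimate: Eq.~(\ref{eq:Y}) fixes the order of $Y$ but not its coefficient. From Table~\ref{tab:coef},
\begin{equation}\label{eq:rnum}
r_*=-0.068-0.031i,\qquad |r_{\chi_{c1}}-r_*|\le0.036+0.049 .
\end{equation}
The corresponding radius is $0.027$ for the $\chi_{c0}$. For the $h_c$ the center is $0.007$ and the radius is $0.023$.

The real part of $\kappa$ is almost independent of $\mu$, although $t_0$ varies by nearly a factor of three. The charm loop, for which perturbation theory is least reliable, hardly matters: setting $G_c=0$ moves $r_*$ by about $0.002$. The polarization dependence of the chromomagnetic term changes $r_*$ by $0.007$ for the amplitude $E$. With $|E|\simeq\sqrt2|T_h|$, this shifts $r_{\chi_{c0}}$ by about $0.002$ and $r_{\chi_{c2}}$ by about $0.01$. We quote no range for the $\chi_{c2}$, whose accidentally small amplitude enhances all corrections.

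Write $\lambda_u/\lambda_c=\epsilon e^{-i\gamma}$. Then $\epsilon e^{i\gamma}=\lambda^2(\bar\rho+i\bar\eta)/(1-\lambda^2)$ for $q=s$, and $\epsilon e^{i\gamma}=-(\bar\rho+i\bar\eta)$ for $q=d$. The ratio of the $\bar B$ and $B$ amplitudes is proportional to
\begin{equation}
\frac{1+\epsilon r_He^{-i\gamma}}{1+\epsilon r_He^{i\gamma}}=\frac{1-iw}{1+iw},\qquad
w=\frac{\epsilon r_H\sin\gamma}{1+\epsilon r_H\cos\gamma}.
\end{equation}
In the sign conventions of Ref.~\cite{RZZ}, the direct and mixing-induced asymmetries are
\begin{equation}
A^{\rm dir}=\frac{2\,{\rm Im}\,w}{1+|w|^2},\qquad
S=-\eta_f\sqrt{1-(A^{\rm dir})^2}\,\sin(\phi+\Delta\phi),\qquad
\tan\Delta\phi=\frac{2\,{\rm Re}\,w}{1-|w|^2}.
\end{equation}
Here $\eta_f$ is the $CP$ eigenvalue, and $\phi=2\beta$ for $B^0$ and $-2\beta_s$ for $B_s$. The separate corrections from $CP$ violation in kaon mixing are not included. Table~\ref{tab:cp} lists the results.

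\begin{table}
\caption{Phase shifts and direct $CP$ asymmetries at $\mu=m_b$. For the $\chi_{c1}$ the two ranges come from $R_1$ and $R_2$ and should be added linearly. For the other states only $R_2$ contributes. The phase shifts refer to the neutral modes with a $K_S$ or $\pi^0$.}
\label{tab:cp}
\begin{tabular}{lccc}
\hline\hline
Mode & $\Delta\phi$ (degrees) & $A^{\rm dir}$ (\%) & $A^{\rm dir}$ (\%), PQCD \cite{RZZ}\\ \hline
$B\to\chi_{c1}K$ & $\ -0.15\pm0.08\pm0.11\ $ & $\ -0.12\pm0.14\pm0.18\ $ & $-0.15\pm0.04$\\
$B\to\chi_{c1}\pi$ & $2.7\pm1.4\pm1.9$ & $2.2\pm2.5\pm3.4$ & $1.1^{+0.5}_{-0.6}$\\
$B_s\to\chi_{c1}\bar K$ & $2.7\pm1.4\pm1.9$ & $2.2\pm2.5\pm3.4$ & $2.5\pm0.9$\\
$B\to\chi_{c0}K$ & $-0.15\pm0.06$ & $-0.12\pm0.10$ & --\\
$B\to\chi_{c0}\pi$ & $2.7\pm1.1$ & $2.2\pm1.9$ & --\\
$B\to h_cK$ & $0.01\pm0.05$ & $0.00\pm0.09$ & --\\
\hline\hline
\end{tabular}
\end{table}

Taking the envelope of the three scales in Table~\ref{tab:coef} gives $-0.16\le{\rm Re}\,r_{\chi_{c1}}\le0.03$, and hence
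\begin{equation}\label{eq:dphi}
-0.34^\circ\le\Delta\phi(B^0\to\chi_{c1}K_S)\le0.07^\circ .
\end{equation}
This interval is less than a third as wide as the interval $\pm0.68^\circ$ of Ref.~\cite{FNW} for $J/\psi K_S$. The gain comes from Eq.~(\ref{eq:Y}). The $1/N_c$ range used in that work corresponds to $|Y|\le2N/3$, which in Eq.~(\ref{eq:r}) would give a radius of $0.33$ instead of $0.085$. Most of the gain survives a more cautious estimate of $Y$. Multiplying the $1/N_c$ range by $v^2$, so that $|Y|\le0.2N$, gives $-0.41^\circ\le\Delta\phi\le0.12^\circ$ at $\mu=m_b$.

The mixing-induced asymmetries that follow from Table~\ref{tab:cp} are
\begin{eqnarray}
S(B^0\to\chi_{c1}K_S)-\sin2\beta&=&(-1.8\pm0.9\pm1.3)\times10^{-3},\nonumber\\
S(B^0\to\chi_{c1}\pi^0)+\sin2\beta&=&-0.032\pm0.017\pm0.023,\nonumber\\
S(B_s\to\chi_{c1}K_S)&=&0.010\pm0.025\pm0.034 .
\end{eqnarray}

The PQCD direct asymmetries lie inside our ranges. Their quoted errors are smaller, but they reflect parameter variations within one model, whereas we allow any strong phase. The PQCD value $S(B_s\to\chi_{c1}K_S)=-0.06\pm0.01$ is at the edge of our range. For $B^0\to\chi_{c1}\pi^0$ the two calculations disagree. Reference~\cite{RZZ} finds $S=-0.62^{+0.02}_{-0.01}$ with inputs for which $\sin2\beta=0.70$. This shift of $+0.08$ would require ${\rm Re}\,r_{\chi_{c1}}\simeq+0.14$, well outside Eq.~(\ref{eq:rnum}). A measurement of $S$ to about $0.03$ could distinguish the two predictions.

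\section{Conclusion}\label{sec:sum}

We have shown that the leading soft amplitudes in $B$ decays to the four $P$-wave charmonia produce the charm quark in a single spin state. This gives the two sum rules of Eq.~(\ref{eq:sumrules}), which are free of the divergences of the individual channels, and the rate relation of Eq.~(\ref{eq:rate}). The measured $h_cK$ rate is inside the predicted range, and the $\chi_{c1}K$ rate saturates its upper limit.

Spin symmetry and charge conjugation also remove the leading octet matrix element from the penguin-to-tree ratio. We obtain $CP$ asymmetries for $B\to\chi_{c1}K(\pi)$ that include the quark loops and need no meson wave functions, together with predictions for the $\chi_{c0}$ and $h_c$ modes. The penguin shift of $2\beta$ in $B^0\to\chi_{c1}K_S$ is at most about a third of a degree.

These results hold at leading order in the velocity and heavy-quark expansions, and the $CP$ results also rely on the OPE of Ref.~\cite{FNW}. The quoted intervals depend on an estimate of the $v^2$ corrections and do not include power corrections. For the branching ratios we obtain relations and limits, not a more precise absolute prediction. The rates of $B^+\to\chi_{c0,2}\pi^+$ and the time-dependent asymmetry of $B^0\to\chi_{c1}\pi^0$ would provide the most direct tests.

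\begin{thebibliography}{99}
\bibitem{DFM} K.~De Bruyn, R.~Fleischer and E.~Malami, arXiv:2505.06102.
\bibitem{BelleII} Belle II Collaboration, arXiv:2612.04684.
\bibitem{PDG} S.~Navas {\it et al.} (Particle Data Group), Phys. Rev. D {\bf 110}, 030001 (2024).
\bibitem{Melic} B.~Meli\'c, Phys. Lett. B {\bf 591}, 91 (2004).
\bibitem{ChenLi} C.~H.~Chen and H.~n.~Li, Phys. Rev. D {\bf 71}, 114008 (2005).
\bibitem{Song} Z.~Z.~Song and K.~T.~Chao, Phys. Lett. B {\bf 568}, 127 (2003); Z.~Z.~Song, C.~Meng, Y.~J.~Gao and K.~T.~Chao, Phys. Rev. D {\bf 69}, 054009 (2004).
\bibitem{PhamZhu} T.~N.~Pham and G.~H.~Zhu, Phys. Lett. B {\bf 619}, 313 (2005).
\bibitem{MGC} C.~Meng, Y.~J.~Gao and K.~T.~Chao, arXiv:hep-ph/0607221.
\bibitem{BV} M.~Beneke and L.~Vernazza, Nucl. Phys. B {\bf 811}, 155 (2009), arXiv:0810.3575.
\bibitem{RZZ} Z.~Rui, Q.~Zhao and L.~L.~Zhang, Eur. Phys. J. C {\bf 78}, 463 (2018), arXiv:1802.09010.
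\bibitem{FNW} P.~Frings, U.~Nierste and M.~Wiebusch, Phys. Rev. Lett. {\bf 115}, 061802 (2015), arXiv:1503.00859; see also P.~Frings, Ph.D. thesis, Karlsruhe Institute of Technology (2015).
\bibitem{Kivel} N.~Kivel, arXiv:1804.11289; arXiv:2401.09161.
\bibitem{BBL} G.~Buchalla, A.~J.~Buras and M.~E.~Lautenbacher, Rev. Mod. Phys. {\bf 68}, 1125 (1996).
\bibitem{NRQCD} G.~T.~Bodwin, E.~Braaten and G.~P.~Lepage, Phys. Rev. D {\bf 51}, 1125 (1995); N.~Brambilla, A.~Pineda, J.~Soto and A.~Vairo, Nucl. Phys. B {\bf 566}, 275 (2000).
\bibitem{BSS} M.~Bander, D.~Silverman and A.~Soni, Phys. Rev. Lett. {\bf 43}, 242 (1979).
\bibitem{BBNS} M.~Beneke, G.~Buchalla, M.~Neubert and C.~T.~Sachrajda, Nucl. Phys. B {\bf 606}, 245 (2001). The labels of $C_1$ and $C_2$ there and in Ref.~\cite{BV} are interchanged relative to ours.
\bibitem{lattice} J.~A.~Bailey {\it et al.}, Phys. Rev. D {\bf 92}, 014024 (2015); Phys. Rev. D {\bf 93}, 025026 (2016); W.~G.~Parrott, C.~Bouchard and C.~T.~H.~Davies, Phys. Rev. D {\bf 107}, 014510 (2023).
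\end{thebibliography}

\end{document}
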